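\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Backward behavior of the KBS equation]
{On the backward behavior of the KdV-Burgers-Sivashinsky equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Guo and Titi: with positive viscosity, the only solutions of the periodic KdV-Burgers-Sivashinsky equation that exist for all real times are those on the global attractor. The proof consists of differentiating one explicit functional, built from the energy and the exponential of the primitive of the solution. This bounds the $L^2$-norm by $R\max\{1,t^{-2}\}$, with $R$ independent of the initial data. No gauge function, minimization over translations, or dyadic iteration is needed. We also prove directly the inviscid part of the theorem, which asserts global existence and uniqueness in $L^2$.
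\end{abstract}

\maketitle

\section{Introduction}
Let $\mathbb T$ be the circle of length $L$. We study the KdV-Burgers-Sivashinsky (KBS) equation
\begin{align}\label{KBS}
u_t-\nu u_{xx}+uu_x-\beta u+\gamma u_{xxx}=f,\quad x\in\mathbb T,
\end{align}
where $\nu\geq0$, $\beta\in\mathbb R$, $\gamma\neq0$, and $f$ does not depend on time. Both $u$ and $f$ are real and have zero mean. The relevant spaces are
\[
H=\Big\{\varphi\in L^2(\mathbb T):\int_{\mathbb T}\varphi\,dx=0\Big\},\qquad V=H\cap H^1(\mathbb T).
\]
A \emph{solution} on a time interval $I$ is a function $u\in C(I;H)$ satisfying \eqref{KBS} in the sense of distributions. When $\nu>0$ we also require, as usual, that $u\in L^2_{loc}(I;V)$. A solution on $I=\mathbb R$ is called \emph{global}. Our purpose is to give a simple proof of the main theorem of \cite{GT}.

\begin{theorem}[Guo-Titi]\label{main}
The following statements hold for equation \eqref{KBS}.
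\begin{enumerate}
\item[(i)] If $\nu=0$ and $f\in H$, then each $u_0\in H$ is the initial value of exactly one global solution.
\item[(ii)] If $\nu>0$ and $f\in V'$, then a solution on $[0,\infty)$ which is not contained in the global attractor has no extension to a global solution.
\end{enumerate}
\end{theorem}

Interest in such results goes back to the conjecture of Bardos and Tartar \cite{BT} that the solution operator of the 2D periodic Navier-Stokes equations has dense range. Constantin, Foias, Kukavica and Majda \cite{CFKM} showed that those equations have many global solutions off the attractor; see \cite{BLT} for recent work on the conjecture. The Kuramoto-Sivashinsky equation has none, by a theorem of Kukavica and Malcok \cite{KM}. For the latter equation, Ingimarson, Kukavica and Xu \cite{IKX} recently obtained the $L^2$-bound $CL^{5/6}+CL^{3/2}/t$, uniformly in the data. In that equation the dissipation is the term of highest order, whereas in \eqref{KBS} it is of lower order than the dispersion.

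The proof of (ii) in \cite{GT} follows \cite{KM} and rests on the gauge function method of \cite{NST,CEES,Goodman}. One constructs a two-parameter family of gauge functions and estimates the distance from $u$ to their translates by means of Goodman's weighted Poincar\'e inequality. One then chooses new parameters on each dyadic range of the energy and sums the times spent in these ranges.

We replace all of these steps by one computation. Take $L=1$ and let $v$ be the mean-zero primitive of $u$. We show that, for suitable constants $\delta,K>0$, the derivative of
\begin{align}\label{Phi}
\Phi(t)=t^5\int_{\mathbb T}u^2\,dx-Kt^3\log\int_{\mathbb T}e^{\delta tv}\,dx
\end{align}
is bounded above on $(0,1)$ by a constant independent of the solution. Since $\Phi(0)=0$, every solution lies in a fixed ball of $H$ after one unit of time, and (ii) follows. The exponential in \eqref{Phi} is borrowed from the Cole-Hopf transformation \cite{Cole,Hopf}, although here it linearizes nothing. Vukadinovi\'c \cite{Vuk} applied that transformation to the Burgers-Sivashinsky equation to construct inertial manifolds, after proving dissipativity with a gauge function.

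In what follows, $\|\cdot\|$ is the norm of $L^2(\mathbb T)$, $|\cdot|$ is the absolute value, and integrals without limits are taken over $\mathbb T$ with respect to $x$. The substitution $u\mapsto \ell^{-1}u(\ell x,t)$ preserves the form of \eqref{KBS} and the hypotheses of the theorem, so we may choose the value of $L$ freely.

Section \ref{sec-proof} contains the proof of (ii). Section \ref{sec-KS} applies the same computation to the Kuramoto-Sivashinsky equation, and section \ref{sec-disc} relates \eqref{Phi} to Goodman's functional. Part (i) is proved in the appendix.

\section{Proof of Theorem \ref{main}}\label{sec-proof}
The two parts of the theorem are independent. In \cite{GT}, part (i) is obtained by reference to the $L^2$ theory of the KdV equation \cite{Bourgain,BIT}. So as not to rely on that theory, we give a direct proof in the appendix. In this section $\nu>0$ and $L=1$, and we write $f=g_x$ with $g\in H$.

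We use only the standard Galerkin theory of the forward problem. Every solution satisfies the energy identity, and hence
\begin{align}\label{energy}
\frac{d}{dt}\|u\|^2+\nu\|u_x\|^2\leq2\beta\|u\|^2+\frac1\nu\|g\|^2.
\end{align}
Likewise, the difference $w$ of two solutions $u,\tilde u$ satisfies
\[
\frac{d}{dt}\|w\|^2\leq C\big(1+\|u_x\|^2+\|\tilde u_x\|^2\big)\|w\|^2.
\]
The dispersion drops out of both computations, since $\partial_x^3$ is skew-symmetric and commutes with Fourier truncation. Thus each $u_0\in H$ gives a unique solution $S(t)u_0$ on $[0,\infty)$, and it is jointly continuous in $(t,u_0)$.

\subsection{An estimate independent of the initial data}
Given $u\in H$ and $\lambda>0$, let $v$ be the mean-zero primitive of $u$, and set
\[
M=\log\int e^{\lambda v},\qquad \rho=e^{\lambda v-M}.
\]
Then $\rho$ is a probability density, and
\begin{align}\label{basic}
\rho_x=\lambda u\rho,\qquad \sup|v|\leq\|u\|,\qquad 0\leq M\leq\lambda\|u\|.
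\end{align}
The bound on $v$ holds because $v$ vanishes somewhere, and $M\geq 0$ is Jensen's inequality.

\begin{lemma}\label{lem}
Let $u\in V$ and $X=\lambda\big(\int\rho|u|^3\big)^{1/3}$. Then
\[
\sup\rho\leq1+X\qquad\text{and}\qquad X^3\leq1+8\lambda^2\|u_x\|^2.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, $\lambda^k\int\rho|u|^k\leq X^k$ for $k=1,2$. Since $\rho$ takes the value $1$, we have $\sup\rho\leq1+\int|\rho_x|\leq1+X$. Therefore
\begin{align}\label{rhox}
\|\rho_x\|^2=\lambda^2\int\rho^2u^2\leq(1+X)X^2.
\end{align}
For the second claim we may assume $X\geq1$, so that $\|\rho_x\|^2\leq2X^3$. Integration by parts gives
\[
X^3=\lambda^2\int\rho_x\,u|u|=-2\lambda^2\int\rho|u|u_x\leq2\lambda\|\rho_x\|\|u_x\|\leq2\lambda(2X^3)^{1/2}\|u_x\|,
\]
that is, $X^3\leq8\lambda^2\|u_x\|^2$.
\end{proof}

\begin{theorem}\label{bound}
There is a constant $R$, depending only on $\nu,\beta,\gamma$ and $\|g\|$, such that every solution of \eqref{KBS} on $[0,\infty)$ satisfies
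\[
\|u(t)\|\leq R\max\{1,t^{-2}\}\quad\text{for all }t>0.
\]
\end{theorem}

\begin{proof}
By translation in time, it suffices to consider $0<t\leq1$. We use $M$, $\rho$ and $X$ with $u=u(t)$ and $\lambda=\delta t$, where $\delta\in(0,1]$ will be fixed below. The mean-zero primitive of \eqref{KBS} is
\begin{align}\label{HJ}
v_t=\tfrac12\|u\|^2-\tfrac12u^2+\nu u_x-\gamma u_{xx}+\beta v+g.
\end{align}
In particular $v\in C([0,1];H^1)$ and $v_t\in L^2(0,1;H^{-1})$. Mollifying $\lambda v$ in time, we see that $M$ is absolutely continuous on $[0,1]$ and that $M'=\langle\lambda v_t+\delta v,\rho\rangle$ almost everywhere. Since $\rho_x=\lambda u\rho$,
\[
\int\rho u_x=-\lambda\int\rho u^2,\qquad
-\langle u_{xx},\rho\rangle=\lambda\int\rho uu_x=-\frac{\lambda^2}2\int\rho u^3.
\]
Using \eqref{basic}, the bound $\sup\rho\leq1+X$, and $\lambda\leq\delta\leq1$, we obtain
\begin{align*}
M'&=\frac\lambda2\|u\|^2-\Big(\frac\lambda2+\nu\lambda^2\Big)\int\rho u^2-\frac{\gamma\lambda^3}2\int\rho u^3
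+(\delta+\beta\lambda)\int\rho v+\lambda\int\rho g\\
&\geq\frac\lambda2\|u\|^2-\Big(\frac12+\nu\Big)\frac{X^2}\lambda-\frac{|\gamma|}2X^3-(1+|\beta|)\|u\|-(1+X)\|g\|.
\end{align*}
By Young's inequality, $X^2/\lambda\leq X^3+\lambda^{-3}$, $X\leq1+X^3$, and
\[
(1+|\beta|)\|u\|\leq\frac\lambda4\|u\|^2+\frac{(1+|\beta|)^2}\lambda.
\]
Hence Lemma \ref{lem} yields
\begin{align}\label{key}
M'\geq\frac\lambda4\|u\|^2-C_0\big(\lambda^2\|u_x\|^2+\lambda^{-3}\big),
\end{align}
where $C_0>0$ depends on $\nu,\beta,\gamma$ and $\|g\|$, but not on $\delta$.

Set $K=\nu/(C_0\delta^2)$, and fix $\delta$ so small that $K\delta/4\geq5+2|\beta|$. Then \eqref{energy} and \eqref{key}, together with $M\geq0$, give
\begin{align*}
\big(t^5\|u\|^2\big)'&\leq(5+2|\beta|)\,t^4\|u\|^2-\nu t^5\|u_x\|^2+\nu^{-1}\|g\|^2,\\
\big(Kt^3M\big)'&\geq(5+2|\beta|)\,t^4\|u\|^2-\nu t^5\|u_x\|^2-\nu\delta^{-5}.
\end{align*}
Subtracting, we find that $\Phi=t^5\|u\|^2-Kt^3M$ satisfies
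\[
\Phi'\leq C_1:=\nu^{-1}\|g\|^2+\nu\delta^{-5}.
\]
As $\Phi(0)=0$ and $M\leq\delta t\|u\|$, it follows that $t^5\|u\|^2\leq C_1t+K\delta t^4\|u\|$. Thus $y=t^2\|u(t)\|$ satisfies $y^2\leq C_1+K\delta y$, and so $y\leq R:=K\delta+\sqrt{C_1}$.
\end{proof}

\begin{remark}
The existence of the global attractor is also a consequence of Theorem \ref{bound}. Integrating \eqref{energy} over $[1,2]$ shows that, for a fixed $R_1$, every solution has $\|u_x(s)\|\leq R_1$ at some time $s\in[1,2]$. Hence, for $t\geq2$,
\[
S(t)H\subset S(2)H\subset\{S(\tau)w:\ 0\leq\tau\leq1,\ w\in V,\ \|w_x\|\leq R_1\},
\]
and the last set is compact in $H$. A continuous semigroup with a compact absorbing set has a global attractor $\mathcal A$, that is, a compact invariant set which attracts every bounded set \cite[Theorem I.1.1]{Temam}.
\end{remark}

\subsection{Backward blow-up}
\begin{proof}[Proof of Theorem \ref{main} (ii)]
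Let $u$ be a global solution. Theorem \ref{bound}, applied from the initial time $t-1$, shows that $u(t)$ lies in the ball $\mathcal B=\{w\in H:\|w\|\leq R\}$ for every $t\in\mathbb R$. Therefore $u(t)=S(n)u(t-n)\in S(n)\mathcal B$ for every $n\in\mathbb N$. Since $\mathcal A$ is closed and attracts $\mathcal B$, we conclude that $u(t)\in\mathcal A$ for all $t$.
\end{proof}

Theorem \ref{bound} also gives at once the following quantitative statement. The lifespan estimate in \cite{GT} has the exponent $1/4$ in place of $1/2$.

\begin{corollary}
For each $t>0$ the set $S(t)H$ is bounded, and so is not dense in $H$. If a solution exists on $[t_0-\tau,t_0]$ and $\|u(t_0)\|>R$, then $\tau\leq(R/\|u(t_0)\|)^{1/2}$.
\end{corollary}

\section{An additional example}\label{sec-KS}
Rescaled to period $1$, the Kuramoto-Sivashinsky equation reads
\[
u_t+\mu u_{xxxx}+\sigma u_{xx}+uu_x=0,\qquad\mu,\sigma>0.
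\]
Its mean-zero solutions satisfy $\frac d{dt}\|u\|^2+\mu\|u_{xx}\|^2\leq\sigma^2\mu^{-1}\|u\|^2$. The formula for $M'$ holds with $\nu=-\sigma$, $\beta=\gamma=0$, $g=0$, and one new term. By \eqref{rhox}, this term satisfies
\[
\mu\lambda\int\rho_xu_{xx}\geq-\mu\lambda^2\|u_{xx}\|^2-\mu(1+X)X^2.
\]
The other error terms were estimated in absolute value, and $\|u_x\|\leq\|u_{xx}\|$. So \eqref{key} holds with $\|u_{xx}\|$ in place of $\|u_x\|$, and the rest of the proof of Theorem \ref{bound} applies with $K=\mu/(C_0\delta^2)$. Thus every global solution is bounded, which recovers the theorem of \cite{KM} quoted in the introduction.

\section{Discussion}\label{sec-disc}
The mechanism can be read from \eqref{HJ}. For a smooth solution of the inviscid Burgers equation, $u$ vanishes where $v$ is largest, so $\max v$ increases at the rate $\frac12\|u\|^2$. Since $\max v\leq\|u\|$, a large solution cannot stay smooth for long. The quantity $M/\lambda$ is a smooth substitute for $\max v$, and \eqref{key} says that for large solutions of \eqref{KBS} its growth can be stopped only by dissipating energy.

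The idea of correcting the energy by such a quantity is implicit in the gauge function method. The functions used in \cite{Goodman,KM,GT} satisfy $\phi'=\alpha(1-b)$, with $b$ a narrow bump, and therefore
\[
\inf_\xi\|u-\phi(\cdot+\xi)\|^2=\|u\|^2-2\alpha\max_\xi\int b(x+\xi)v(x)\,dx+\|\phi\|^2.
\]
In our proof the density $\rho$ takes the place of the bump. It locates the maximum of $v$ and adjusts its own width, so there is nothing to construct or to optimize, and $M$ has an ordinary derivative. Letting $\lambda$ vanish at $t=0$ and weighting by powers of $t$, as is customary in parabolic smoothing estimates, then removes the need for an iteration. We do not claim that the power $t^{-2}$ is optimal.

\section{Appendix: the proof of Theorem \ref{main} (i)}
We use the two differentiations by parts of Babin, Ilyin and Titi \cite{BIT}; see \cite{ET} for differentiation by parts in the damped and forced KdV equation. The identity \eqref{NF} below is theirs, up to the terms containing $\beta$ and $f$. We estimate it one Fourier mode at a time, which gives both existence and uniqueness directly in $H$.

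Let $\nu=0$ and $L=2\pi$. The reflection $(x,t)\mapsto(-x,-t)$ preserves the form of \eqref{KBS}, so it suffices to work on an arbitrary interval $[0,T]$. All indices below are nonzero integers. For a sequence $a$, we write $\|a\|$ for its $\ell^2$-norm, and $[a]_s=\sup_k|k|^{-s}|a_k|$.

\subsection{A reformulation}
Put $u=\sum a_k(t)e^{i(kx+\gamma k^3t)}$ and $f=\sum f_ke^{ikx}$. Then \eqref{KBS} becomes
\begin{align}\label{ODE}
a_k'=h_k-\frac{ik}2\sum_{k_1+k_2=k}e^{-3i\gamma kk_1k_2t}a_{k_1}a_{k_2},
\qquad h_k=\beta a_k+e^{-i\gamma k^3t}f_k.
\end{align}
The Galerkin system of order $N$ consists of \eqref{ODE} for $|k|\leq N$, with $a_k=h_k=0$ for $|k|>N$. We allow $N=\infty$. Consider solutions with $\|a(t)\|\leq r$ on $[0,T]$, and let $C$ denote constants depending only on $r,T,\beta,\gamma$ and $f$. By the Cauchy-Schwarz inequality, $[a']_1\leq C$.

Set $\Omega=(k_1+k_2)(k_1+k_3)(k_2+k_3)$, and let $\sum^*$ denote summation over $k_1+k_2+k_3=k$ with $0<|k_2+k_3|\leq N$. Define
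\begin{align*}
B_k(a,b)&=\frac1{6\gamma}\sum_{k_1+k_2=k}e^{-3i\gamma kk_1k_2t}\,\frac{a_{k_1}b_{k_2}}{k_1k_2},\\
\Gamma_k(a,b,c)&=-\frac1{18\gamma^2}\sideset{}{^*}\sum_{\Omega\neq0}e^{-3i\gamma\Omega t}\,\frac{a_{k_1}b_{k_2}c_{k_3}}{k_1\Omega},\\
Q_k(a)&=\frac i{6\gamma}\sideset{}{^*}\sum_{\Omega=0}\frac{a_{k_1}a_{k_2}a_{k_3}}{k_1}.
\end{align*}
In the last sum $(k_2,k_3)$ equals $(-k_1,k)$ or $(k,-k_1)$. Hence $|Q_k(a)|\leq C\|a\|^2|a_k|$, and $Q$ is Lipschitz on bounded subsets of $\ell^2$.

\begin{lemma}\label{HS}
There is a sequence $\omega\in\ell^2$, independent of $t$ and $N$, such that
\[
|B_k(a,b)|\leq\omega_k\|a\|\,[b]_{1/3},\qquad|\Gamma_k(a,b,c)|\leq\omega_k\|a\|\|b\|\,[c]_1.
\]
The same bounds hold with the arguments on the right permuted, and with absolute values taken inside the sums.
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality at fixed $k$, it suffices to check that the kernels $|k_1|^{-1}|k_2|^{-2/3}$ and $\max_j|k_j|/|k_1\Omega|$ (with $\Omega\neq0$) are square summable over all their indices. This is clear for the first. For the second, put $p=k_1+k_2$, $q=k_1+k_3$ and $m=k_2+k_3$. Since $\max_j|k_j|\leq|k_1|+|p|+|q|$, the kernel is at most
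\[
\frac1{|pqm|}+\frac1{|k_1qm|}+\frac1{|k_1pm|}.
\]
Each term is square summable, because the three nonzero integers in its denominator determine $(k_1,k_2,k_3)$.
\end{proof}

For $|k|\leq N$, we apply \eqref{ODE} twice to obtain
\begin{align*}
\big(a_k-B_k(a,a)\big)'&=h_k-2B_k(a,a')\\
&=h_k-2B_k(a,h)+\frac i{6\gamma}\sideset{}{^*}\sum e^{-3i\gamma\Omega t}\,\frac{a_{k_1}a_{k_2}a_{k_3}}{k_1},
\end{align*}
where we used $(k_2+k_3)(kk_1+k_2k_3)=\Omega$. The terms with $\Omega\neq0$ are exactly those produced by differentiating the exponentials in $\Gamma_k(a,a,a)$. Consequently,
\begin{align}\label{NF}
\big(a_k-B_k(a,a)-\Gamma_k(a,a,a)\big)'=G_k,
\end{align}
where
\[
G_k=h_k-2B_k(a,h)+Q_k(a)-\Gamma_k(a',a,a)-2\Gamma_k(a,a,a').
\]
For fixed $k$, all the series above converge absolutely, with bounds uniform in $t$. This follows from Lemma \ref{HS}, $[a']_1\leq C$ and $\sum_j|a_j/j|\leq C$. So the termwise differentiations are justified, in integrated form, by Fubini's theorem.

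\subsection{Existence}
Take the Galerkin solutions with $a_k(0)=\hat u_0(k)$ for $|k|\leq N$. They satisfy $\frac d{dt}\|a\|^2\leq(2|\beta|+1)\|a\|^2+\sum|f_k|^2$, so they exist on $[0,T]$ with a bound $r$ independent of $N$. By Lemma \ref{HS},
\[
|B_k(a,a)|+|\Gamma_k(a,a,a)|\leq C\omega_k,\qquad|G_k|\leq C(|a_k|+|f_k|+\omega_k).
\]
Integrating \eqref{NF} and applying Gronwall's inequality, we get
\[
|a_k(t)|\leq C\big(|\hat u_0(k)|+|f_k|+\omega_k\big),\qquad0\leq t\leq T.
\]
The right-hand side is a fixed $\ell^2$ sequence, and $|a_k'|\leq C|k|$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,T];\ell^2)$ as $N\to\infty$. The limit solves \eqref{ODE} with the prescribed initial value.

\subsection{Uniqueness}
Let $a,\tilde a\in C([0,T];\ell^2)$ solve \eqref{ODE} with the same initial value, and let $r$ bound both. Put $d=a-\tilde a$ and $D=\max_{[0,\tau]}\|d\|$, where $0<\tau\leq T$. On $[0,\tau]$, equation \eqref{ODE} gives $[d']_1\leq CD$. Thus $|d_k|\leq D\min\{1,C\tau|k|\}$, and hence
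\[
[d]_1\leq[d]_{1/3}\leq C\tau^{1/3}D.
\]
We subtract the identities \eqref{NF} for $a$ and $\tilde a$ and integrate in time. By multilinearity and Lemma \ref{HS}, the terms $B$ and $\Gamma$ on the left differ by at most $C\tau^{1/3}D$ in $\ell^2$. The right-hand sides differ by at most $CD$ in $\ell^2$; here we place the norm $[\,\cdot\,]_1$ on the differentiated argument of $\Gamma$. Therefore
\[
D\leq C(\tau^{1/3}+\tau)D,
\]
so $D=0$ for some $\tau>0$ depending only on $C$. Finitely many repetitions give $a=\tilde a$ on $[0,T]$. This proves Theorem \ref{main} (i). \qed

\end{document}
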